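\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{{kk}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\bKH}{\mathbf{KH}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\FIN}{{\mathcal{F}in}}
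\newcommand{\GFin}{(G,\FIN)}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\hocolim}{\operatornamewithlimits{hocolim}}

\begin{document}

\title[The domain of the $\KH$-assembly map]{Matrix algebras and the domain of the $\KH$-assembly map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ellis and Rodr\'iguez Cirone that expresses Davis--L\"uck homology with coefficients in homotopy $K$-theory through equivariant algebraic $\kk$-groups. The two sides are compared on orbits by means of matrix algebras indexed by a contractible poset. On these algebras the Green--Julg map is strictly natural.
\end{abstract}

\maketitle

\section{Introduction}

The domain of the Baum--Connes assembly map has two descriptions. In \cite{bch} it is a colimit of equivariant Kasparov groups. In the approach of Davis and L\"uck \cite{dl} it is a value of the homology theory attached to a spectrum over the orbit category. The two resulting assembly maps were identified by Kranz \cite{kranz} and by Bunke, Engel and Land \cite{bel}.

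For algebras over a commutative ring $\ell$, the place of Kasparov's theory is taken by the $\kk$-theory of Corti\~nas and Thom \cite{ct} and by its equivariant version $\kk^G$, due to Ellis \cite{ellis}. These theories are represented by spectra $\bbK$ and $\bbK^G$, constructed by Garkusha \cite{garkusha} and Rodr\'iguez Cirone \cite{thesis}. The place of the Baum--Connes conjecture is taken by the $\KH$-isomorphism conjecture of Bartels and L\"uck \cite{bl}, which is stated in the language of Davis and L\"uck. A description of its assembly map by algebraic $KK$-theory appears in a preprint of Mitchener \cite{mitchener} that predates $\kk^G$. Ellis and Rodr\'iguez Cirone \cite{erc} proved that its domain is a colimit of $\kk^G$-groups. We give a simpler proof of their theorem, in the general form that it has in \cite[Section 7]{erc}. The notation is explained in Section \ref{sec:prelim}.

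\begin{mainthm*}[Theorem \ref{thm:main}]
Suppose that every finite subgroup of $G$ has order invertible in $\ell$. For an algebra $A$, a $G$-algebra $B$ and a $\GFin$-complex $Z$, there is an isomorphism
\begin{equation}\label{eq:intro}
H^G_*\bigl(Z;\bbK(A,\cR(B\rtimes -))\bigr)\cong
\colim_{\substack{X\subseteq Z\\ \text{$G$-finite}}}\kk^G_*(A^{(X)},B).
\end{equation}
It is induced by a zig-zag of weak equivalences of spectra, natural in $A$, $B$ and $Z$.
\end{mainthm*}

If $A=\ell$ and $Z$ is the classifying space for the family of finite subgroups, the left-hand side is the domain of the $\KH$-assembly map.

For an orbit $S=G/H$, the isomorphism \eqref{eq:intro} is the adjunction
\[\kk_*(A,B\rtimes H)\cong\kk^G_*(A^{(S)},B)\]
of \cite{ellis}: one tensors with $\ell^{(S)}$ and composes with a counit. The difficulty is to make this natural in $S$ at the level of spectra. The algebra $\cR(B\rtimes S)$ is a functorial substitute for $B\rtimes H$, but the formula for the counit is not multiplicative on it. In \cite[Sections 4--6]{erc}, naturality is first proved for the groups. It is then lifted to spectra through coends over slice categories, which are controlled by a model structure on bifunctors.

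We use a different substitute for $B\rtimes H$. A finite family $\sigma=(\sigma(i))_{i\in I}$ of points of $S$, with $I\subset\N$, determines a subalgebra
\[B_\sigma=\operatorname{span}\{e_{ij}\otimes bg:\ g\sigma(j)=\sigma(i)\}\subseteq M_\infty(B\rtimes G),\]
isomorphic to $M_I(B\rtimes H)$. Enlarging the family, or pushing it forward along a map of orbits, just enlarges this subalgebra. The counit is a homomorphism on each $B_\sigma\otimes\ell^{(S)}$, and it is strictly compatible with these inclusions. Since the families form a contractible poset, we obtain natural weak equivalences
\[
\bbK\bigl(A,M_\infty\cR(B\rtimes S)\bigr)\xleftarrow{\ \sim\ }
\hocolim_\sigma\bbK(A,B_\sigma)\xrightarrow{\ \sim\ }
\bbK^G(A^{(S)},M_\infty M_{G_+}B).
\]
This takes the place of Sections 4--6 of \cite{erc}. The theorem then follows from the principle that a homology theory is determined by its restriction to orbits.

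The individual ingredients have known sources. The adjunction, with its unit and counit, comes from \cite{ellis} and \cite[Section 3]{erc}. Formula \eqref{eq:rho} and its compatibility with maps of orbits are matrix versions of those for the functor $\zeta$ of \cite[Section 5]{erc}. The $B_\sigma$ are endomorphism algebras in the additive completion used in \cite{dl}, and our poset is the face poset of Milnor's infinite join \cite{milnor}. Lemma \ref{lem:orbits} is a simplicial form of a theorem of Davis and L\"uck, modelled on work of Weiss and Williams \cite{ww}. Our contribution is the use of the diagram $\sigma\mapsto B_\sigma$ to make the adjunction natural. No result of \cite{erc} is assumed, and we also reprove the adjunction.

Section \ref{sec:prelim} fixes notation and states the facts that we take from the literature. Section \ref{sec:adj} proves the adjunction for a single finite subgroup. Section \ref{sec:matrix} introduces the algebras $B_\sigma$, and Section \ref{sec:lift} uses them to lift the adjunction to spectra. The Main Theorem is proved in Section \ref{sec:main}. Two general properties of $\bbK^G$ are verified in Appendix \ref{app}.

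\section{Conventions and preliminaries}\label{sec:prelim}

We fix a commutative unital ring $\ell$ and an arbitrary group $G$. Algebras are associative $\ell$-algebras, possibly without unit, and $\otimes$ means $\otimes_\ell$. A $G$-algebra is an algebra on which $G$ acts by automorphisms. Ordinary algebras carry the trivial action, and tensor products the diagonal one. An \emph{extension} is a short exact sequence that has a linear section; for $G$-algebras the section must be equivariant.

We write $M_\Lambda$ for the algebra of finitely supported $\Lambda\times\Lambda$-matrices, and put $M_\Lambda B=M_\Lambda\otimes B$ and $M_\infty=M_\N$. If $\Lambda$ is a $G$-set, then $g(e_{x,y})=e_{gx,gy}$. We put $G_+=G\sqcup\{+\}$, where $+$ is a fixed point. We also fix a set $U$ with trivial action and with the cardinality of $\N\times G$.

\subsection{Crossed products}
The crossed product $B\rtimes G$ is spanned by elements $bg$, with $(bg)(b'g')=b\,g(b')\,gg'$. The elements of $G$ act on it as multipliers. For a $G$-set $S$, the non-unital linear category $B\rtimes S$ has object set $S$, and
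\[\Hom(y,x)=\bigoplus_{gy=x}Bg\subseteq B\rtimes G.\]
Composition is multiplication. This category is covariant in $S$.

For a linear category $\cC$, let $\cR(\cC)$ be the tensor algebra on the sum of its hom-modules, divided by the relations $\phi\otimes\psi=\phi\circ\psi$ for composable arrows \cite[Section 3.4]{ce}. Thus a homomorphism $\cR(\cC)\to D$ is a family of linear maps on the hom-modules that is multiplicative on composable pairs. An algebra $C$ is a linear category with one object, and $\cR(C)=C$. We write $[\phi]_{x,y}$ for the class in $\cR(B\rtimes S)$ of an arrow $\phi:y\to x$.

\subsection{Complexes and polynomial functions}\label{sec:poly}
Let $\cO$ be the category of orbits $G/H$ with $H$ finite, and $G$-maps. A \emph{$\GFin$-complex} is a $G$-simplicial set whose simplices have finite stabilizers. It is \emph{$G$-finite} if it has finitely many orbits of nondegenerate simplices. In that case it is built, in order of increasing dimension, by finitely many \emph{cell attachments}. These are pushouts
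\begin{equation}\label{eq:cell}
\begin{gathered}
\xymatrix{S\times\partial\Delta^n\ar[r]\ar[d] & Y\ar[d]\\ S\times\Delta^n\ar[r] & X}
\end{gathered}
\qquad (S\in\cO).
\end{equation}

Let $A^\Delta$ be the simplicial algebra $[n]\mapsto A[t_0,\dots,t_n]/(1-\sum t_i)$, and let $A^X$ be the algebra of simplicial maps $X\to A^\Delta$. By \cite[Lemma 3.1.2 and Proposition 3.1.3]{ct}, if $K$ is finite then $\ell^K$ is a free module, $A^K\cong A\otimes\ell^K$, and restriction to a subcomplex of $K$ is surjective. Let $A^{(X)}\subseteq A^X$ consist of the functions that vanish on all but finitely many nondegenerate simplices. For a $G$-set $S$ we have $A^{(S)}=A\otimes\ell^{(S)}$, where $\ell^{(S)}$ has a basis of orthogonal idempotents $\chi_s$ with $g(\chi_s)=\chi_{gs}$.

Let $f:X\to Y$ be a $G$-map of $G$-finite $\GFin$-complexes. In each degree $f$ has finite fibres, because $X_q$ has finitely many orbits and $Y_q$ has finite stabilizers. As $X$ is finite dimensional, $f$ induces a $G$-algebra homomorphism $f^*:A^{(Y)}\to A^{(X)}$.

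\subsection{Spectra and equivariant homology}
Spectra are sequential spectra of pointed simplicial sets. A weak equivalence is a map inducing isomorphisms on stable homotopy groups. A square is a \emph{homotopy pushout} if it induces a weak equivalence between the mapping cones of two parallel sides. A pushout along a levelwise injection is an example.

Homotopy colimits are formed levelwise by the formula of Bousfield and Kan \cite[Chapter XII]{bk}. We use three standard properties:
\begin{itemize}
\item $\hocolim$ preserves objectwise weak equivalences;
\item on the constant diagram with value $Y$ over $\cC$ it equals $N\cC_+\wedge Y$, where $N\cC$ is the nerve;
\item if $\cC$ has a terminal object $c$, then $\hocolim_\cC Y\to Y(c)$ is a weak equivalence.
\end{itemize}

An \emph{$\cO$-spectrum} $\bE$ is a functor from $\cO$ to spectra. Its Davis--L\"uck homology on a $\GFin$-complex $Z$ is
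\[H^G(Z;\bE)=\int^{G/H\in\cO}Z^H_+\wedge\bE(G/H),\qquad H^G_*(Z;\bE)=\pi_*H^G(Z;\bE).\]
Orbits with infinite stabilizers would contribute nothing to this coend.

\subsection{Algebraic \texorpdfstring{$\kk$}{kk}-theory}\label{sec:kk}
The category $\kk$ is the target of the universal functor from algebras to a triangulated category that is homotopy invariant, excisive and $M_U$-stable. These conditions mean that the functor inverts $C\to C[t]$, takes extensions naturally to distinguished triangles, and inverts the corner inclusions $C\to M_UC$.

The category $\kk^G$ has the same universal property for $G$-algebras, with $G$-stability in place of $M_U$-stability. Here \emph{$G$-stability} means that the inclusions $M_V\otimes C\to M_{V\oplus V'}\otimes C$ are inverted. In this condition $V\neq0$ and $V'$ are representations with bases of cardinality at most that of $U$, on which $G$ acts by row- and column-finite matrices, and $M_V$ is the algebra of finite matrices with the conjugation action. See \cite[Theorem 6.6.2]{ct} and \cite[Theorem 4.1.1]{ellis}, and see \cite[Theorems 5.2.16 and 5.3.8]{thesis} for uncountable $G$. In particular, the corner inclusions into $M_2C$ and $M_\infty C$, and the map
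\[\iota:C\to M_{G_+}C,\qquad \iota(c)=e_{+,+}\otimes c,\]
are invertible in $\kk^G$.

In both categories the translation is $\Omega C=(t^2-t)C[t]$, and $\kk_m(C,D)=\kk(C,\Omega^mD)$. We denote a homomorphism and its class by the same letter.

For a $G$-algebra $L$ and a subgroup $H\subseteq G$, the universal properties give triangulated functors
\[-\otimes L:\kk\to\kk^G,\qquad -\rtimes H:\kk^G\to\kk .\]
Indeed, both constructions preserve extensions and polynomial homotopies, and the first commutes with $M_U$. The second is $G$-stable because $(m\otimes b)h\mapsto m\,h_V\otimes bh$ is an isomorphism $(M_V\otimes B)\rtimes H\cong M_V\otimes(B\rtimes H)$, where $h_V$ is the matrix of $h$.

Let $TC$ be the tensor algebra of $C$ and let $JC=\ker(TC\to C)$.

\begin{lem}\label{lem:natural}
Let $F,F'$ be triangulated functors defined on $\kk$ or on $\kk^G$. A family of morphisms $\theta_C:FC\to F'C$ that commutes with $\Omega$ and with homomorphisms is a natural transformation.
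\end{lem}
\begin{proof}
We use the construction of these categories \cite[Section 6]{ct}, \cite[Chapter 5]{thesis}. A morphism $\alpha:C\to D$ is represented by a homomorphism $f$ with domain $J^nC$, or $J^n(M_GC)$ in the equivariant case. Its codomain is a matrix algebra over the $D$-valued polynomial functions on a subdivided $n$-cube that vanish on the boundary. These two algebras are identified with $\Omega^nC$ and $\Omega^nD$ by zig-zags of homomorphisms, and then $f$ becomes $\pm\Omega^n\alpha$. So $\theta$ commutes with $\Omega^n\alpha$, and hence with $\alpha$.
\end{proof}

\subsection{The representing spectra}
The spectra $\bbK(C,D)$ and $\bbK^G(C,D)$ are functors, contravariant in $C$ and covariant in $D$. There are natural isomorphisms
\begin{equation}\label{eq:rep}
\pi_*\bbK(C,D)\cong\kk_*(C,D),\qquad \pi_*\bbK^G(C,D)\cong\kk^G_*(C,D);
\end{equation}
see \cite[Theorem 9.8]{garkusha} and \cite[Theorems 5.2.22 and 5.3.11]{thesis}. We need two further properties. They are proved in Appendix \ref{app}, where the definition of the spectra is recalled.

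\begin{lem}[cf. {\cite[Appendix C]{erc}}]\label{lem:tensor}
For algebras $A,C$ and a $G$-algebra $L$ there is a map
\[t_L:\bbK(A,C)\to\bbK^G(A\otimes L,C\otimes L),\]
natural in $A$ and $C$, that induces $-\otimes L$ on homotopy groups. For an equivariant homomorphism $u:L\to L'$ we have $(1\otimes u)_*t_L=(1\otimes u)^*t_{L'}$.
\end{lem}

\begin{lem}[cf. {\cite[Excision Theorem B]{garkusha}}]\label{lem:excision}
For an extension $C'\to D\to C$ of $G$-algebras, the canonical map from the mapping cone of $\bbK^G(C,B)\to\bbK^G(D,B)$ to $\bbK^G(C',B)$ is a weak equivalence.
\end{lem}

\section{The adjunction for a finite subgroup}\label{sec:adj}

The following form of the usual rotation argument will be applied three times.

\begin{lem}[cf. {\cite[Proposition 2.2.6]{friendly}}]\label{lem:rot}
Let $\cC$ be a linear category and $D$ an algebra. For $i,j\in\{0,1\}$, let $f_{ij}$ be a family of linear maps from the hom-modules of $\cC$ to $D$. Suppose that
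\begin{equation}\label{eq:link}
f_{ij}(\phi)f_{jk}(\psi)=f_{ik}(\phi\psi)
\end{equation}
for all $i,j,k$ and all composable $\phi,\psi$. Then the homomorphisms $f_{00},f_{11}:\cR(\cC)\to D$ are equal in $\kk$. If $\cC$ and $D$ are $G$-algebras and the $f_{ij}$ are equivariant, then $f_{00}=f_{11}$ in $\kk^G$.
\end{lem}
\begin{proof}
Put $a_0=1-t$, $a_1=t$, $b_0=(1-t)(1+2t)$ and $b_1=t(3-2t)$. Since $a_0b_0+a_1b_1=1$, the formula
\[\phi\mapsto\sum_{i,j}a_ib_j\,e_{ij}\otimes f_{ij}(\phi)\]
defines a homomorphism $\cR(\cC)\to M_2D[t]$. It is a homotopy from $e_{00}\otimes f_{00}$ to $e_{11}\otimes f_{11}$. The special case $f_{ij}=\id_D$ shows that the two corner inclusions $D\to M_2D$ define the same isomorphism, which we may cancel.
\end{proof}

Let $H\subseteq G$ be finite, and regard the points $s\in G/H$ as subsets of $G$. For a $G$-algebra $B$ define
\begin{equation}\label{eq:counit}
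\rho_B:(B\rtimes H)^{(G/H)}\to M_{G_+}B,\qquad
\rho_B(bh\otimes\chi_s)=\sum_{p\in s}e_{p,ph}\otimes p(b).
\end{equation}
This is an equivariant homomorphism. The direct computation that shows it is carried out more generally in Lemma \ref{lem:compat}.

\begin{prop}[cf. {\cite[Theorems 5.2.1 and 6.14]{ellis}}]\label{prop:adj}
If the order $n$ of $H$ is invertible in $\ell$, then the following map is bijective:
\[\kk_*(A,B\rtimes H)\to\kk^G_*(A^{(G/H)},M_{G_+}B),\qquad \alpha\mapsto\rho_B\circ\alpha^{(G/H)}.\]
\end{prop}
\begin{proof}
Put $z=\frac1n\sum_{h\in H}h$, and define $\eta_A:A\to A^{(G/H)}\rtimes H$ by $\eta_A(a)=(a\otimes\chi_H)z$. By Lemma \ref{lem:natural}, $\eta_A$ is natural on $\kk$ and $\iota^{-1}\rho_B$ is natural on $\kk^G$. It suffices to show that they are the unit and counit of an adjunction between the triangulated functors $(-)^{(G/H)}$ and $-\rtimes H$. The triangle identities read
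\[\rho_{A^{(G/H)}}\circ\eta_A^{(G/H)}=\iota\ \text{ in }\kk^G,\qquad
(\rho_B\rtimes H)\circ\eta_{B\rtimes H}=\iota\rtimes H\ \text{ in }\kk.\]

The first composite sends $a\otimes\chi_s$ to $\frac1n\sum_{p,q\in s}e_{p,q}\otimes a\otimes\chi_s$. Put
\[u_{0,s}=v_{0,s}=e_{+,+},\qquad u_{1,s}=\sum_{p\in s}e_{p,+},\qquad v_{1,s}=\frac1n\sum_{q\in s}e_{+,q}.\]
Then $v_{j,s}u_{j,s}=e_{+,+}$, so the equivariant maps $f_{ij}(a\otimes\chi_s)=u_{i,s}v_{j,s}\otimes a\otimes\chi_s$ satisfy \eqref{eq:link}. Here $f_{00}=\iota$ and $f_{11}$ is the composite in question. Lemma \ref{lem:rot} gives the first identity.

The second composite sends $bh$ to $\rho_B(bh\otimes\chi_H)z$. Let $\tilde B$ be the unitalization of $B$. In $(M_{G_+}\tilde B)\rtimes H$ put
\[u_0=v_0=e_{+,+},\qquad u_1=\frac1n\sum_{k\in H}e_{k,+}\,k,\qquad v_1=\sum_{k\in H}e_{+,1}\,k.\]
Again $v_ju_j=e_{+,+}$. So the maps $f_{ij}(bh)=u_i\,(e_{+,+}\otimes b)h\,v_j$, which take values in the ideal $(M_{G_+}B)\rtimes H$, satisfy \eqref{eq:link}. We have $f_{00}=\iota\rtimes H$ and
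\[f_{11}(bh)=\frac1n\sum_{k,k'\in H}\bigl(e_{k,kh}\otimes k(b)\bigr)khk'=\rho_B(bh\otimes\chi_H)z.\]
Lemma \ref{lem:rot} gives the second identity.
\end{proof}

\section{Matrix algebras attached to an orbit}\label{sec:matrix}

From now on we assume that
\begin{equation}\label{eq:hyp}
\text{the order of every finite subgroup of $G$ is invertible in $\ell$.}
\end{equation}
We fix an algebra $A$ and a $G$-algebra $B$.

\begin{defi}
For $S\in\cO$, let $\cP(S)$ be the set of functions $\sigma:I\to S$ whose domain is a nonempty finite subset of $\N$, ordered by extension. For $\sigma\in\cP(S)$ put
\[B_\sigma=\bigoplus_{i,j\in I}e_{ij}\otimes\Hom_{B\rtimes S}(\sigma(j),\sigma(i))\subseteq M_\infty(B\rtimes G).\]
This is a subalgebra, spanned by the elements $e_{ij}\otimes bg$ with $g\sigma(j)=\sigma(i)$. Define linear maps
\[\lambda_\sigma:B_\sigma\to M_\infty\cR(B\rtimes S),\qquad
\rho_\sigma:B_\sigma\otimes\ell^{(S)}\to M_\infty M_{G_+}B\]
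by the following formulas, where the sum is finite because $S$ has finite stabilizers:
\begin{align}
\lambda_\sigma(e_{ij}\otimes bg)&=e_{ij}\otimes[bg]_{\sigma(i),\sigma(j)},\label{eq:lambda}\\
\rho_\sigma(e_{ij}\otimes bg\otimes\chi_s)&=\sum_{\substack{p\in G\\ p\sigma(i)=s}}e_{ij}\otimes e_{p,pg}\otimes p(b).\label{eq:rho}
\end{align}
\end{defi}

\begin{lem}\label{lem:contractible}
The nerve of $\cP(S)$ is contractible.
\end{lem}
\begin{proof}
The poset is nonempty, so it suffices to show that the inclusion of every finite subposet is null-homotopic. Choose $i\in\N$ outside the domains of all its elements, and choose $s\in S$. The inequalities $\sigma\le\sigma\cup\{(i,s)\}\ge\{(i,s)\}$ give a null-homotopy.
\end{proof}

\begin{lem}\label{lem:compat}
The map $\lambda_\sigma$ is a homomorphism, and $\rho_\sigma$ is an equivariant homomorphism. Let $f:S\to S'$ be a morphism in $\cO$, and let $\tau\in\cP(S')$ extend $f\circ\sigma$. Then $B_\sigma\subseteq B_\tau$, and for $x\in B_\sigma$ and $\chi\in\ell^{(S')}$ we have
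\begin{equation}\label{eq:compat}
\lambda_\tau(x)=f_*\lambda_\sigma(x),\qquad \rho_\tau(x\otimes\chi)=\rho_\sigma(x\otimes f^*\chi).
\end{equation}
\end{lem}
\begin{proof}
Matrix multiplication in $B_\sigma$ only multiplies composable arrows, so $\lambda_\sigma$ is a homomorphism. Equivariance of $\rho_\sigma$ follows by translating the summation index $p$.

To check that $\rho_\sigma$ is multiplicative, note that products with different inner indices vanish both before and after applying it. For $x=e_{ij}\otimes bg$ and $x'=e_{jk}\otimes b'g'$ in $B_\sigma$ we have
\[\rho_\sigma(x\otimes\chi_s)\,\rho_\sigma(x'\otimes\chi_{s'})
=\sum_{p\sigma(i)=s}\ \sum_{p'\sigma(j)=s'}e_{ik}\otimes e_{p,pg}e_{p',p'g'}\otimes p(b)p'(b').\]
Only $p'=pg$ contributes, and $pg\sigma(j)=p\sigma(i)=s$. So the sum is zero if $s\ne s'$, and equals $\rho_\sigma(xx'\otimes\chi_s)$ if $s=s'$.

If $g\sigma(j)=\sigma(i)$, then $g\tau(j)=\tau(i)$. This gives the inclusion and the first identity in \eqref{eq:compat}. The second holds because, for $s'\in S'$, the set $\{p:p\tau(i)=s'\}$ is the disjoint union of the sets $\{p:p\sigma(i)=s\}$ with $f(s)=s'$.
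\end{proof}

\begin{lem}\label{lem:equiv}
Let $S\in\cO$ and $\sigma\in\cP(S)$.
\begin{enumerate}
\item The homomorphism $\lambda_\sigma$ is invertible in $\kk$.
\item The map $\kk_*(A,B_\sigma)\to\kk^G_*(A^{(S)},M_\infty M_{G_+}B)$, $\alpha\mapsto\rho_\sigma\circ\alpha^{(S)}$, is bijective.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $i\in I$, put $s=\sigma(i)$, and identify $S$ with $G/H$, where $H$ is the stabilizer of $s$. For $x\in S$ choose $w_x\in G$ with $w_xs=x$, taking $w_s=1$. The formula
\[e_{jk}\otimes\phi\mapsto e_{jk}\otimes w_{\sigma(j)}^{-1}\,\phi\, w_{\sigma(k)}\]
is an isomorphism $B_\sigma\cong M_I(B\rtimes H)$. Hence the corner inclusion $\kappa:B\rtimes H\to B_\sigma$, $\phi\mapsto e_{ii}\otimes\phi$, is invertible in $\kk$. Since $\rho_\sigma\circ\kappa^{(S)}=e_{ii}\otimes\rho_B$, part (2) follows from Proposition \ref{prop:adj}.

Similarly $\lambda_\sigma\circ\kappa=e_{ii}\otimes\nu$, where $\nu:B\rtimes H\to\cR(B\rtimes S)$ is given by $\nu(\phi)=[\phi]_{s,s}$. So for (1) we must show that $\nu$ is invertible in $\kk$ (cf. \cite[Lemma 3.4.3]{ce}). It has a retraction $r$, defined by $r([\phi]_{x,y})=w_x^{-1}\phi w_y$. For an arrow $\phi:y\to x$ put
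\begin{align*}
f_{00}(\phi)&=[\phi]_{x,y}, & f_{01}(\phi)&=[\phi w_y]_{x,s},\\
f_{10}(\phi)&=[w_x^{-1}\phi]_{s,y}, & f_{11}(\phi)&=[w_x^{-1}\phi w_y]_{s,s}.
\end{align*}
These maps satisfy \eqref{eq:link}. As $f_{00}$ induces the identity and $f_{11}$ induces $\nu r$, Lemma \ref{lem:rot} shows that $\nu r=\id$ in $\kk$.
\end{proof}

\section{Lifting to spectra}\label{sec:lift}

Consider the $\cO$-spectra
\begin{align*}
\bF(S)&=\bbK(A,\cR(B\rtimes S)), & \bF'(S)&=\bbK(A,M_\infty\cR(B\rtimes S)),\\
\bE(S)&=\bbK^G(A^{(S)},B), & \bE'(S)&=\bbK^G(A^{(S)},M_\infty M_{G_+}B),
\end{align*}
and put
\[\bW(S)=\hocolim_{\sigma\in\cP(S)}\bbK(A,B_\sigma).\]
A morphism $f:S\to S'$ acts on $\bW$ through the map of posets $\sigma\mapsto f\circ\sigma$ and the inclusions $B_\sigma\subseteq B_{f\circ\sigma}$. Thus $\bW$ is also an $\cO$-spectrum.

\begin{thm}\label{thm:zigzag}
There are objectwise weak equivalences of $\cO$-spectra, natural in $A$ and $B$,
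\[\bF\xrightarrow{\ \sim\ }\bF'\xleftarrow{\ \sim\ }\bW\xrightarrow{\ \sim\ }\bE'\xleftarrow{\ \sim\ }\bE.\]
\end{thm}
\begin{proof}
The outer arrows are induced by $e_{00}\otimes-$ and $e_{00}\otimes e_{+,+}\otimes-$. They are weak equivalences by \eqref{eq:rep} and stability.

Write $t_S$ for the map of Lemma \ref{lem:tensor} with $L=\ell^{(S)}$. For $\sigma\in\cP(S)$ consider
\begin{equation}\label{eq:legs}
\bF'(S)\xleftarrow{\ (\lambda_\sigma)_*\ }\bbK(A,B_\sigma)\xrightarrow{\ (\rho_\sigma)_*t_S\ }\bE'(S).
\end{equation}
Let $f:S\to S'$, let $\tau$ extend $f\circ\sigma$, and let $\kappa:B_\sigma\to B_\tau$ be the inclusion. The first identity in \eqref{eq:compat} gives $\bF'(f)(\lambda_\sigma)_*=(\lambda_\tau)_*\kappa_*$. Lemma \ref{lem:tensor} and the second identity give
\[\bE'(f)\,(\rho_\sigma)_*\,t_S=(\rho_\sigma)_*\,(1\otimes f^*)_*\,t_{S'}
=(\rho_\tau)_*\,(\kappa\otimes1)_*\,t_{S'}=(\rho_\tau)_*\,t_{S'}\,\kappa_*.\]
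For $f=\id$, these equalities say that \eqref{eq:legs} defines maps from the diagram $\sigma\mapsto\bbK(A,B_\sigma)$ to two constant diagrams. We obtain maps
\[\bW(S)\to N\cP(S)_+\wedge\bF'(S)\to\bF'(S),\qquad
\bW(S)\to N\cP(S)_+\wedge\bE'(S)\to\bE'(S).\]
For general $f$, the same equalities say that these maps are natural in $S$. In each composite, the first arrow is a weak equivalence by Lemma \ref{lem:equiv}, and the second by Lemma \ref{lem:contractible}. All the maps are natural in $A$ and $B$ by construction.
\end{proof}

\section{Main theorem}\label{sec:main}

It remains to pass from orbits to complexes.

\begin{defi}
A functor $\Phi$ from $G$-finite $\GFin$-complexes to spectra is a \emph{homology functor} if:
\begin{enumerate}
\item $\Phi(\emptyset)$ is weakly contractible;
\item $\Phi(S\times\Delta^n)\to\Phi(S)$ is a weak equivalence for all $S\in\cO$ and $n\ge0$;
\item $\Phi$ takes cell attachments \eqref{eq:cell} to homotopy pushouts.
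\end{enumerate}
\end{defi}

A \emph{cell over $X$} is a $G$-map $S\times\Delta^n\to X$ with $S\in\cO$. The cells over $X$ form a category, whose morphisms are the morphisms of $\cO\times\Delta$ that commute with the maps to $X$. For an $\cO$-spectrum $\mathbf D$ put
\[h(X;\mathbf D)=\hocolim_{S\times\Delta^n\to X}\mathbf D(S).\]

\begin{lem}[cf. {\cite[Theorem 6.3]{dl}}]\label{lem:orbits}
For a homology functor $\Phi$, the following maps, which are natural in $X$ and $\Phi$, are weak equivalences:
\[\Phi(X)\longleftarrow\Phi^\%(X):=\hocolim_{S\times\Delta^n\to X}\Phi(S\times\Delta^n)\longrightarrow h(X;\Phi|_\cO).\]
\end{lem}
\begin{proof}
The right-hand map is a weak equivalence by condition (2). The left-hand map is one for $X=\emptyset$ by (1). It is also one for $X=S\times\Delta^n$, since the identity is then a terminal cell over $X$.

The spectrum $\Phi^\%(X)$ is the diagonal of the simplicial spectrum
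\[[k]\mapsto\bigvee_{c_0\to\dots\to c_k}\Hom_G(c_k,X)_+\wedge\Phi(c_0),\]
where the wedge runs over chains in $\cO\times\Delta$, and $(S,[n])$ stands for $S\times\Delta^n$. The functor $\Hom_G(G/H\times\Delta^n,X)=X_n^H$ preserves injections and pushouts along them. Hence $\Phi^\%$ does too, and so it satisfies (3). Therefore, if $\Phi^\%\to\Phi$ is a weak equivalence on $S\times\partial\Delta^n$ and on $Y$ in \eqref{eq:cell}, it is one on $X$. We conclude by induction on the dimension of $X$ and, within each dimension, on the number of top cells.
\end{proof}

\begin{lem}\label{lem:both}
The functors $H^G(-;\bF)$ and $\bbK^G(A^{(-)},B)$ are homology functors. Their restrictions to $\cO$ are $\bF$ and $\bE$ respectively.
\end{lem}
\begin{proof}
By the Yoneda lemma, $H^G(S\times\Delta^n;\bF)=\Delta^n_+\wedge\bF(S)$. For the same reason, $H^G(X;\bF)$ is in simplicial degree $q$ the wedge of the $\bF(S)_q$, where $S$ runs over the orbits in $X_q$. So $H^G(-;\bF)$ preserves injections and pushouts along them. This proves the assertions about the first functor.

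For the second, (1) is clear, and (2) follows from $A^{(S\times\Delta^n)}=A^{(S)}[t_1,\dots,t_n]$ and homotopy invariance. Consider \eqref{eq:cell}. A polynomial function on $X$ is a compatible pair of functions on $Y$ and on $S\times\Delta^n$, and it has finite support exactly when both of them do. Hence $A^{(X)}\to A^{(Y)}$ is a pullback of
\[A^{(S\times\Delta^n)}=A^{(S)}\otimes\ell^{\Delta^n}\longrightarrow A^{(S)}\otimes\ell^{\partial\Delta^n}=A^{(S\times\partial\Delta^n)}.\]
The latter has an equivariant linear section, because $\ell^{\Delta^n}\to\ell^{\partial\Delta^n}$ is a surjection onto a free module. So both maps are quotient maps of extensions, with the same kernel $C'$. By Lemma \ref{lem:excision}, the two mapping cones obtained by applying $\bbK^G(-,B)$ map compatibly to $\bbK^G(C',B)$ by weak equivalences. This proves (3).
\end{proof}

\begin{thm}\label{thm:main}
Assume \eqref{eq:hyp}. For an algebra $A$, a $G$-algebra $B$ and a $\GFin$-complex $Z$, the spectra
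\[H^G\bigl(Z;\bbK(A,\cR(B\rtimes-))\bigr)\qquad\text{and}\qquad
\colim_{\substack{X\subseteq Z\\ \text{$G$-finite}}}\bbK^G(A^{(X)},B)\]
are connected by a zig-zag of weak equivalences, natural in $A$, $B$ and $Z$. On homotopy groups it induces a natural isomorphism \eqref{eq:intro}.
\end{thm}
\begin{proof}
For $G$-finite $X$ we have natural zig-zags of weak equivalences
\[H^G(X;\bF)\simeq h(X;\bF)\simeq h(X;\bE)\simeq\bbK^G(A^{(X)},B).\]
The outer two come from Lemmas \ref{lem:orbits} and \ref{lem:both}, and the middle one from Theorem \ref{thm:zigzag}.

Now take the colimit of every term over the directed set of $G$-finite subcomplexes $X\subseteq Z$. The result is natural in $Z$, because the image of a $G$-finite complex under a $G$-map is $G$-finite. The first term becomes $H^G(Z;\bF)$, since $Z^H$ is the union of the $X^H$. Finally, homotopy groups commute with filtered colimits. So all the arrows remain weak equivalences, and \eqref{eq:rep} gives \eqref{eq:intro}.
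\end{proof}

\begin{rem}
For $A=\ell$, the coefficients are the spectrum $\bKH_B=\bbK(\ell,\cR(B\rtimes-))$ of \cite[Section 7]{erc}, and we obtain
\[H^G_*(Z;\bKH_B)\cong\colim_{\substack{X\subseteq Z\\ \text{$G$-finite}}}\kk^G_*(\ell^{(X)},B).\]
For any $A$ and $Z=G/H$, evaluating \eqref{eq:legs} at $\sigma=\{(0,H)\}$ shows that our isomorphism is $\alpha\mapsto\iota^{-1}\rho_B\circ(\nu^{-1}\alpha)^{(G/H)}$. Thus on orbits it is the same adjunction isomorphism as in \cite{erc}.
\end{rem}

\appendix

\section{Two properties of the representing spectra}\label{app}

We recall the construction of \cite[Sections 4, 5 and 9]{garkusha} and \cite[Chapter 5]{thesis}. The $p$-th space of the $\Omega$-spectrum $\bbK^G(C,D)$ is
\[\colim_{k,n}\ \Omega^n\mathrm{Ex}^\infty\Hom_G\bigl(J^{p+n}(M_GC),(M_kM_UM_GD)^\Delta\bigr),\]
where $\Hom_G$ denotes equivariant homomorphisms. For $\bbK$ one omits $M_G$ and the action. A $q$-simplex is therefore represented by a homomorphism
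\begin{equation}\label{eq:simplex}
f:J^{p+n}(M_GC)\to M_GD\otimes Q.
\end{equation}
Here $Q$ is the tensor product of $M_kM_U$ with the algebra of polynomial functions on a subdivision of $(\Delta^1)^n\times\Delta^q$ that vanish over the boundary of the cube.

The simplicial operators, further subdivision and the transition maps in $k$ act only on $Q$. The bonding maps read one coordinate of the cube as a loop coordinate. The transition map in $n$ replaces $f$ by $\xi\circ J(f)$, where $\xi$ is defined as follows. There is a path extension $Q'\to Q''\to Q$, with a linear section $\upsilon$ given by multiplication by the new coordinate. The section $1\otimes\upsilon$ extends to a homomorphism $T(M_GD\otimes Q)\to M_GD\otimes Q''$, and $\xi$ is its restriction $J(M_GD\otimes Q)\to M_GD\otimes Q'$. Under \eqref{eq:rep}, a homomorphism \eqref{eq:simplex} with $q=0$ corresponds to the class that it represents in $\kk^G$.

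For $G$-algebras $C$ and $L$, the linear inclusion $C\otimes L\to TC\otimes L$ extends to a homomorphism on $T(C\otimes L)$. This restricts to $\gamma:J(C\otimes L)\to JC\otimes L$. By iteration we get maps $\gamma^m:J^m(C\otimes L)\to J^mC\otimes L$, natural in $C$ and $L$.

\begin{proof}[Proof of Lemma \ref{lem:tensor}]
Put $L_1=M_GL$. For $f:J^mA\to C\otimes Q$ let
\[t_L(f)=(f\otimes L_1)\circ\gamma^m:J^m(A\otimes L_1)\to C\otimes L_1\otimes Q.\]
This commutes with the operations on $Q$ and with the bonding maps. It commutes with the transition maps in $n$, because $\gamma$ is natural and $(\xi\otimes L_1)\circ\gamma$ is the map $\xi$ for $C\otimes L_1$. Indeed, both of these are restrictions of the homomorphism out of $T(C\otimes L_1\otimes Q)$ that extends $1\otimes1\otimes\upsilon$.

So $t_L$ is a map of spectra, natural in $A$ and $C$. Since $\gamma$ is the classifying map of the extension $JA\otimes L_1\to TA\otimes L_1\to A\otimes L_1$, our formula is the one by which the functor $-\otimes L$ acts on representatives. The identity $(1\otimes u)_*t_L=(1\otimes u)^*t_{L'}$ is the naturality of $\gamma^m$ in $L$.
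\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:excision}]
Write $E=\bbK^G(-,B)$. For an extension $\cE:C'\to D\to C$, let $\Cone(\cE)$ be the mapping cone of $E(C)\to E(D)$. Since $E(0)$ is a point, there is a canonical map $c:\Cone(\cE)\to E(C')$. The cone sequence and the distinguished triangle of $\cE$ give long exact sequences, with boundary maps
\[\delta:\pi_{m+1}\Cone(\cE)\to\pi_mE(C),\qquad \partial:\pi_{m+1}E(C')\to\pi_mE(C).\]
By the five lemma it suffices to show that $\partial c_*=\delta$ up to sign.

Both sides are natural in $\cE$. The universal extension $\cU:JC\to TC\to C$ maps to every $\cE$ by a morphism that is the identity on $C$. So it suffices to treat $\cU$. Put $P=t\ell[t]$, and let $\cE$ be the loop extension $\Omega C\to C\otimes P\to C$. Both $TC$ and $C\otimes P$ are contractible, so $\Cone(\cE)\to\Cone(\cU)$ is a weak equivalence. Hence it suffices to treat the loop extension. For it, $\delta$ is bijective, and $\partial$ is up to sign the inverse of
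\[\Omega:\kk^G_m(C,B)\to\kk^G_m(\Omega C,\Omega B)=\kk^G_{m+1}(\Omega C,B).\]

Let $x\in\pi_mE(C)$ be represented by $f:J^d(M_GC)\to M_GB\otimes Q$, and consider
\[(f\otimes P)\circ\gamma^d:J^d(M_GC\otimes P)\to M_GB\otimes Q\otimes P.\]
This map is zero at $t=0$. At $t=1$ it is $f\circ J^d(\mathrm{ev}_1)$, by naturality of $\gamma^d$. With $t$ read as an additional cube coordinate, it is thus a null-homotopy of the image of $x$ in $E(C\otimes P)$. It defines an element $y\in\pi_{m+1}\Cone(\cE)$ with $\delta y=\pm x$.

The class $c_*y$ is represented by the restriction of this null-homotopy to $\Omega C$. That restriction is $(f\otimes\Omega\ell)\circ\gamma^d$, which represents $\pm\Omega x$. Therefore $\partial c_*y=\pm x=\pm\delta y$. Since $\delta$ is bijective, every element of $\pi_{m+1}\Cone(\cE)$ is of the form $\pm y$ for some $x$, and the proof is complete.
\end{proof}

\end{document}
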